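\documentclass[3p]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}

\def\TMO{T^\circ\!M}
\def\D{\mathcal{D}}
\def\lie#1{\mathcal{L}_{#1}}
\def\hlift#1{#1^{\scriptscriptstyle\mathrm{H}}}
\def\vlift#1{#1^{\scriptscriptstyle\mathrm{V}}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{thm}{Theorem}
\newtheorem*{cms}{Theorem (Crampin, Mestdag and Saunders)}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\begin{document}

\begin{frontmatter}
\title{Hilbert forms, self-adjoint Jacobi equations and global Finsler metrizability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
Crampin, Mestdag and Saunders gave conditions on a 2-form under which a projective class of sprays is the geodesic class of a global pseudo-Finsler function and of local Finsler functions. We strengthen both the hypotheses and the conclusion of their theorem. On any manifold of dimension at least two, we give a necessary and sufficient condition for the existence of a global Finsler function. In dimension at least four, we show that the closure condition on the 2-form is generically redundant: a generic class is locally Finsler metrizable if and only if the Jacobi equation along each geodesic is self-adjoint. Examples show that neither the genericity nor the bound on the dimension can be removed.
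\end{abstract}
\end{frontmatter}

\section{Introduction}

The projective Finsler metrizability problem asks when the geodesics of a spray, regarded as oriented paths, are those of a Finsler function. Crampin, Mestdag and Saunders \cite{CMS} treat it as the problem of recognizing a Hilbert 2-form. Their global theorem starts from a 2-form $\omega$ on the slit tangent bundle of a manifold $M$ of dimension $n\geq3$. It assumes four conditions of Helmholtz type, a positivity condition, and $H^2(M)=0$. It produces a global pseudo-Finsler function, but a Finsler function only near each point. This raises three questions:
\begin{enumerate}
\item whether the positivity and cohomology hypotheses are needed;
\item when there is a Finsler function over the whole of $M$;
\item whether the fourth Helmholtz condition, the closure condition, is needed.
\end{enumerate}

The first question is quickly settled. If $\omega$ has maximal rank then positivity holds automatically, up to sign, and a global pseudo-Finsler function with Hilbert form $\omega$ exists precisely when $\omega$ is exact (Theorem~\ref{pseudo}).

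We answer the second for every manifold with $n\geq2$, compact or not (Theorem~\ref{global}). Apart from having the right kernel, $\omega$ need satisfy only one inequality, which compares its integral over a 2-chain with the length of the boundary. The other Helmholtz conditions, exactness and positivity all follow.

The third question leads to our principal result. The first three Helmholtz conditions express the self-adjointness of the Jacobi equation, which can be tested one geodesic at a time. The closure condition is a partial differential equation which links different geodesics. We show that for $n\geq4$ and a generic class it can be omitted, as can the assumption that a smooth 2-form exists at all: self-adjointness alone gives a local Finsler function, defined for all directions (Theorem~\ref{self}). Here `generic' refers to an explicit rank condition on Jacobi fields, satisfied by the geodesic classes of a residual set of Finsler functions. For generic classes the 2-form is unique up to a constant, so that the global problem contains no unknown multiplier (Corollary~\ref{complete}). One would like the same criterion to hold for every class. We prove that this is false in each dimension $n\geq3$ (Theorem~\ref{example}).

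The multiplier version of the theorem of \cite{CMS} is in \cite{mult}, and versions using a 1-form and using path space are in \cite{BM} and \cite{AP}. The self-adjointness conditions go back to Douglas \cite{Doug}; see also Henneaux \cite{Hen}. Kruglikov and Matveev \cite{KM} used their necessity to show that almost every path structure in dimension at least three is not variational. To our knowledge their generic sufficiency is new. Its proof ends with the classical lemma on locally conformally symplectic forms \cite{Lee}.

The analytic ideas in Theorem~\ref{global} are borrowed. The passage from an inequality on closed curves to a Finsler function is due, for Lagrangians on closed manifolds, to Contreras, Iturriaga, Paternain and Paternain \cite{CIPP}; see \cite{FM} for the non-compact theory. The use of the Hahn--Banach theorem follows Sullivan \cite{Sul}. Our contribution there is to show that the inequality, imposed on a 2-form, replaces the other hypotheses.

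Sections 2, 3 and 4 take the three questions in order. In Section 5 we justify the term `generic', and Section 6 contains the examples.

\section{Sprays and 2-forms}

We follow the notation of \cite{CMS}. The manifold $M$ is smooth, connected and paracompact, of dimension $n\geq2$, and we put $m=n-1$. Homology and cohomology have real coefficients. We write $\tau:\TMO\to M$ for the slit tangent bundle, $\sigma:STM\to M$ for the sphere bundle, and $\Delta$ for the Liouville field. A projective class of sprays determines the distribution $\D$ spanned by $\Delta$ and any spray $\Gamma$ of the class. Equivalently it is a path geometry, that is, a foliation of $STM$ by lifted oriented paths \cite[Theorem 1]{CMS}.

A smooth function $F$ on $\TMO$, positively homogeneous of degree one, is \emph{pseudo-Finsler} if the kernel of its fibre Hessian $h$ at $(x,y)$ is spanned by $y$. The Hessian is \emph{positive quasi-definite} if it is also non-negative. A Finsler function is a positive $F$ with such a Hessian. The Hilbert forms are $\theta=(\partial F/\partial y^i)dx^i$ and $d\theta$, and the geodesic class of $F$ is determined by $i_\Gamma d\theta=0$.

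The Helmholtz conditions on a 2-form $\omega$ on $\TMO$ are as follows, where $V_1,V_2$ are any vertical vectors and $H$ is any horizontal one:
\begin{enumerate}
\item[H1.] the kernel of $\omega$ contains $\D$;
\item[H2.] $\lie{\Gamma}\omega=0$;
\item[H3.] $\omega(V_1,V_2)=0$;
\item[H4.] $d\omega(H,V_1,V_2)=0$.
\end{enumerate}
We set $q(v)=\omega(\vlift{v},\hlift{v})$. The sign is opposite to that in \cite{CMS}, and makes $q$ the Hessian of $F$ when $\omega=d\theta$. The result to be improved is the converse half of Theorem 6 of that paper.

\begin{cms}
Let $n\geq3$ and $H^2(M)=0$. Suppose that $\omega$ satisfies H1--H4 and that $q$ is positive quasi-definite. Then the class is the geodesic class of a global pseudo-Finsler function, and of a Finsler function near each point of $M$.
\end{cms}

We call $\omega$ \emph{regular} if its kernel is exactly $\D$. Conditions H1--H4 imply that $d\omega=0$ \cite[Corollary 2]{CMS}, and a closed form satisfying H1 evidently satisfies H2 and H4. We say that $\omega$ is \emph{of Hilbert type} if it is regular, closed, and satisfies H3. A closed form satisfying H1 is the pull-back of a form on $STM$, which we denote by the same letter.

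\begin{lem}\label{primitive}
Let $\omega=d\lambda$ be regular, where $\lambda$ is a 1-form on $STM$ whose integral round every loop in a fibre is zero. Then $\lambda=\theta+df$, where $\theta$ is the Hilbert 1-form of a pseudo-Finsler function with the given geodesic class.
\end{lem}

\begin{proof}
On each fibre let $f$ be the primitive of $\lambda$ with mean value zero, with respect to some Riemannian metric on $M$. Then $f$ is smooth, and $\theta=\lambda-df$ has the form $\theta_idx^i$ with $\theta_i$ homogeneous of degree zero. We have
\[
0=d\theta(\partial/\partial y^j,\Gamma)=y^i\,\partial\theta_i/\partial y^j,
\]
so $F=\theta_iy^i$ satisfies $\partial F/\partial y^j=\theta_j$. Since $i_{\vlift{v}}d\theta=h_{ij}v^jdx^i$, regularity shows that $F$ is pseudo-Finsler. Its geodesic class is the given one because $i_\Gamma d\theta=0$.
\end{proof}

The first part of the next lemma is the classical argument that a closed hypersurface has an elliptic point. The second part is due to Lovas \cite{Lovas}.

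\begin{lem}\label{definite}
If $F$ is pseudo-Finsler then one of $h$, $-h$ is everywhere positive quasi-definite. If also $F>0$ then $F$ is a Finsler function.
\end{lem}

\begin{proof}
The signature of $h$ is constant, so it is enough to find it at one point. Work in one fibre, with a Euclidean norm, and let $p(y)$ be the gradient of $F$. Let $y_0$ maximize $|p|^2$ on the unit sphere. There $hp=0$, so $p=cy_0$ for some $c$. Along a great circle $y(t)$ through $y_0$ with velocity $v\neq0$ we have $y\cdot\dot p=0$, and hence $y_0\cdot\ddot p=-h(v,v)$. At the maximum $|\dot p|^2+p\cdot\ddot p\leq0$, that is, $c\,h(v,v)\geq|hv|^2>0$. This proves the first assertion.

If $F>0$, let $c>0$ be its minimum on the unit sphere. Then $F-c|y|$ is non-negative and vanishes somewhere, and at that point $h$ dominates the Hessian of $c|y|$.
\end{proof}

\begin{thm}\label{pseudo}
Let $n\geq3$ and let $\omega$ be of Hilbert type. Then one of $q$, $-q$ is everywhere positive quasi-definite, and the class is the geodesic class of a Finsler function near each point. Moreover, $\omega$ is the Hilbert 2-form of a global pseudo-Finsler function if and only if it is exact.
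\end{thm}

\begin{proof}
Any primitive of $\omega$ is closed on the fibres of $STM$, which are simply connected. So Lemma~\ref{primitive} applies wherever $\omega$ is exact. This proves the last assertion.

Over a ball in $M$, the bundle $STM$ retracts onto a fibre, on which $\omega$ vanishes. So $\omega$ is exact there, and is the Hilbert form of a local pseudo-Finsler function $F$. By Lemma~\ref{definite} and connectedness, $q$ has a constant sign. Finally, a function with positive quasi-definite Hessian differs from a Finsler function, near any point, by a total derivative \cite[Theorem 1]{mult}. Apply this to $F$ or $-F$.
\end{proof}

\section{The global theorem}

For a smooth immersed closed curve $c$ in $M$ we denote by $\dot c$ its lift to $\TMO$, and by $\ell_g(c)$ its length in a Riemannian metric $g$. Chains are smooth singular chains with real coefficients.

\begin{thm}\label{global}
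Let a projective class be given over a manifold $M$ of dimension $n\geq2$. A 2-form $\omega$ on $\TMO$ is the Hilbert 2-form of a global Finsler function with this geodesic class if and only if it is regular and there is a Riemannian metric $g$ on $M$ such that
\begin{equation}\label{ineq}
\int_\Sigma\omega\geq\ell_g(c)
\end{equation}
for every immersed closed curve $c$ and every 2-chain $\Sigma$ in $\TMO$ with $\partial\Sigma=\dot c$.
\end{thm}

\begin{proof}
Given $F$, choose $g$ with $|y|_g\leq F(y)$. Then $\int_\Sigma d\theta=\int_cF\geq\ell_g(c)$. We prove the converse in four steps.

1. \emph{The form is exact.} The lift of a figure of eight in a coordinate plane is contractible, so it bounds a chain $\Sigma_0$. Applying (\ref{ineq}) to $\Sigma_0+t\Sigma$, for any 2-cycle $\Sigma$ and all real $t$, gives $\int_\Sigma\omega=0$. By the theorems of Stokes and de Rham, $\omega$ is closed and exact. It therefore passes to $STM$, where it has a primitive $\lambda$.

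2. \emph{Corners are allowed.} Call a path in $STM$ \emph{admissible} if it is made up of finitely many lifts of immersed arcs (at least one) and smooth paths in fibres. Set
\[
A(\zeta)=\int_\zeta\lambda-\ell_g(\sigma\circ\zeta).
\]
We claim that $A(\zeta)\geq0$ for every admissible loop with $[\zeta]=0$ in $H_1(STM)$.

We may suppose that arcs and vertical paths alternate. In coordinates, represent a vertical path over $x$ by non-zero vectors $v(r)$, $0\leq r\leq1$, whose end values are the velocities of the adjacent arcs. Replace it by the arc
\[
t\mapsto x+\int_0^tv(r/\delta)\,dr,\qquad 0\leq t\leq\delta.
\]
Displace the start of the next arc by $\delta\chi\int_0^1v$, where $\chi$ is a fixed cut-off function equal to 1 near that start. For small $\delta$ this gives a closed $C^1$ immersed curve. As $\delta\to0$ its lift converges to $\zeta$ in $C^1$ on each piece, after reparametrization. Smoothing at the junctions changes $A$ arbitrarily little. The resulting lift is homotopic to $\zeta$, so it bounds, and (\ref{ineq}) gives the claim in the limit.

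3. \emph{Choice of primitive.} Fix $s_0\in STM$. Every element of $\pi_1(STM,s_0)$ is represented by an admissible loop: deform its projection to a polygon, lift the polygon, and correct by a loop in the fibre. Hence every $z\in H_1(STM)$ is a finite sum $\sum a_i[\zeta_i]$, with $a_i>0$ and $\zeta_i$ admissible loops at $s_0$. Let $\nu(z)$ be the infimum of $\sum a_iA(\zeta_i)$ over all such expressions.

If $\sum a_i[\zeta_i]=0$ then $\sum a_iA(\zeta_i)\geq0$. For rational $a_i$ this follows from step 2 by concatenation. It follows in general because real relations among integral classes are limits of rational ones. Thus $\nu$ is finite and sublinear. By the Hahn--Banach theorem there is a linear functional not exceeding $\nu$. Represent it by a closed 1-form, and subtract this form from $\lambda$.

Now $A\geq0$ on all admissible loops at $s_0$. The same holds for any loop which is admissible or lies in a fibre: connect it to $s_0$ by fixed admissible paths, traverse it $k$ times, and let $k\to\infty$. A loop in a fibre can be traversed in either sense, so the integral of $\lambda$ round it vanishes. Lemma~\ref{primitive} now gives a pseudo-Finsler function $F$ with Hilbert form $\omega$. Moreover
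\[
\int_c(F-|\cdot|_g)\geq0
\]
for every closed, piecewise immersed curve $c$.

4. \emph{Positivity.} Fix $x_0\in M$. Let $f(x)$ be the infimum of $\int_c(F-|\cdot|_g)$ over piecewise immersed curves from $x_0$ to $x$. It is finite by step 3, and $f(x')-f(x)\leq\int_c(F-|\cdot|_g)$ for any such curve from $x$ to $x'$. So $f$ is locally Lipschitz, and $df(y)\leq F(y)-|y|_g$ wherever $f$ is differentiable.

Take a locally finite partition of unity $\chi_1,\chi_2,\ldots$ with compact supports in coordinate patches. By convolution we find smooth functions $f_j$ such that, on the support of $\chi_j$,
\[
df_j(y)\leq F(y)-\tfrac34|y|_g,\qquad |f_j-f|\,|d\chi_j|_g\leq2^{-j-2}.
\]
For $\tilde f=\sum\chi_jf_j$ we have $d\tilde f=\sum\chi_jdf_j+\sum(f_j-f)d\chi_j$, and therefore $F(y)-d\tilde f(y)\geq\frac12|y|_g$. By Lemma~\ref{definite}, $F-d\tilde f$ is a Finsler function. Its Hilbert 2-form is $\omega$.
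\end{proof}

\section{Jacobi fields and the closure condition}

Let $\phi_t$ be the local flow on $STM$ which moves along the lifted paths at unit speed, with respect to an auxiliary metric on $M$. For $s\in STM$ let $N_s$ be the quotient of $T_sSTM$ by the direction of the flow. It has dimension $2m$, and is the space of Jacobi fields along the geodesic $\gamma$ through $s$, modulo tangential ones \cite[Section 8]{CMS}. The vertical subspace at $\phi_t(s)$, carried back by the flow, defines an $m$-dimensional subspace $L_s(t)\subset N_s$. It consists of the Jacobi fields which vanish at time $t$, modulo $\dot\gamma$. We put
\[
A^p_s=\{\rho\in\textstyle\bigwedge^pN_s^*:\ \rho|_{L_s(t)}=0\ \mbox{for all $t$ sufficiently near }0\}.
\]
These spaces depend only on the projective class.

We say that the class has \emph{self-adjoint Jacobi equations} if $A_s^2$ contains a non-degenerate form for every $s$. No regularity in $s$ is assumed. To explain the name, write the Jacobi equation modulo $\dot\gamma$ as $\nabla^2\zeta+R\zeta=0$. An element of $A^2_s$ can be expressed at each time as
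\[
a(\zeta_1,\zeta_2)+h(\nabla\zeta_1,\zeta_2)-h(\nabla\zeta_2,\zeta_1),
\]
with $a$ skew. This expression is constant in time if and only if $a=0$, $h$ is symmetric, $\nabla h=0$, and $R$ is symmetric with respect to $h$. It is non-degenerate if and only if $h$ is. In particular, a regular form satisfying H1--H3 makes the Jacobi equations self-adjoint.

We shall use the standard fact that multiplication by a non-degenerate 2-form $\Omega$ in dimension $2m$ is injective on $p$-forms for $p\leq m-1$. If such an $\Omega$ lies in $A_s^2$ and $m\geq2$, then $A^3_s$ contains the $2m$-dimensional space $N_s^*\wedge\Omega$. We call the class \emph{generic} if
\[
\dim A^3_s\leq2m\quad\mbox{for every }s\in STM.
\]
For a class with self-adjoint Jacobi equations this says that $A^3_s=N_s^*\wedge\Omega$.

\begin{thm}\label{self}
Let $n\geq4$. A generic projective class is the geodesic class of a Finsler function near each point of $M$ if and only if it has self-adjoint Jacobi equations. In that case a form of Hilbert type over a connected open set is unique up to a constant factor, and there is a canonical class $\mu\in H^1(M)$ which vanishes if and only if such a form exists over all of $M$.
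\end{thm}

\begin{proof}
A local Hilbert 2-form gives a non-degenerate element of each $A^2_s$, so the condition is necessary. Suppose that it holds. Note that $m\geq3$.

We show first that $A^2_s$ is a line. Let $\Omega,\Omega'\in A_s^2$, with $\Omega$ non-degenerate. For each $\eta\in N_s^*$ we have $\eta\wedge\Omega'\in A^3_s$, so $\eta\wedge\Omega'=\eta'\wedge\Omega$ for a unique $\eta'$. Then $\eta\wedge\eta'\wedge\Omega=0$, and so $\eta\wedge\eta'=0$. The linear map $\eta\mapsto\eta'$ is therefore a scalar $c$. Thus $\eta\wedge(\Omega'-c\Omega)=0$ for all $\eta$, and $\Omega'=c\Omega$.

Next, these lines form a smooth bundle. By its definition $A^2_s$ is carried into $A^2_{\phi_t(s)}$ by the flow when $t$ is small. So the family of lines is invariant, and $A^2_s$ vanishes on $L_s(t)$ for all $t$ at which the flow is defined. Given $s_0$, choose finitely many times $t_j$ such that the linear equations $\Omega|_{L_{s_0}(t_j)}=0$ define $A^2_{s_0}$. For $s$ near $s_0$ the corresponding equations depend smoothly on $s$. Their solution space has dimension at most one and contains $A^2_s$. So they have constant rank, and $A^2$ is a smooth line bundle over $STM$.

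Now take a flow box, with space of orbits $P$, and a nowhere-zero invariant section $\omega$ of $A^2$ over it. This is the pull-back of a non-degenerate 2-form $\Omega$ on $P$. The restriction of $\omega$ to each fibre of $STM$ is zero, and hence so is the restriction of $d\omega$. But $d\omega$ is also pulled back from $P$. It follows that
\[
(d\omega)_s\in A^3_s=N_s^*\wedge\omega_s
\]
at every point. Thus $d\Omega=\eta\wedge\Omega$ for a unique, smooth, 1-form $\eta$ on $P$. Differentiating gives $d\eta\wedge\Omega=0$, and so $d\eta=0$. Locally $\eta=df$, and $e^{-f}\omega$ is closed.

If $\omega$ and $k\omega$ are closed sections, with $\omega$ nowhere zero, then $dk\wedge\omega=0$, so $k$ is locally constant. The closed sections of $A^2$ therefore form a local system of real lines on $STM$. Its non-zero sections over $\sigma^{-1}U$, for $U$ open and connected, are exactly the forms of Hilbert type over $U$. When $U$ is a ball, $\sigma^{-1}U$ is simply connected, so there is such a form. Theorem~\ref{pseudo} now gives a local Finsler function.

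The sign of $q$ orients the local system. Its monodromy is thus a homomorphism from $\pi_1(STM)=\pi_1(M)$ to the positive reals, and we take $\mu$ to be its logarithm.
\end{proof}

Combining this with Theorems~\ref{pseudo} and \ref{global} gives the global result.

\begin{cor}\label{complete}
Let $n\geq4$. A generic class is the geodesic class of a global Finsler function if and only if
\begin{enumerate}
\item it has self-adjoint Jacobi equations;
\item $\mu=0$;
\item its form of Hilbert type with $q\geq0$, which is then unique up to a positive constant, satisfies (\ref{ineq}) for some Riemannian metric.
\end{enumerate}
The Finsler function is unique up to a positive constant factor and the addition of a closed 1-form.
\end{cor}

The last statement holds because a closed semi-basic 1-form is basic. If $H^1(M)=H^2(M)=0$, then for a generic class the first condition alone yields the whole conclusion of the theorem quoted in Section 2. Indeed $\mu=0$, and the resulting form is exact by \cite[Theorem 7]{CMS}.

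For analytic sprays the local criterion is algebraic.

\begin{cor}
A generic real-analytic spray in dimension $n\geq4$ is locally projectively Finsler metrizable if and only if, at each $(x,y)\in\TMO$, there is a non-degenerate symmetric form on $T_xM/\langle y\rangle$ for which $R,\nabla R,\nabla^2R,\ldots$ are all symmetric.
\end{cor}

\begin{proof}
Extend such a form along the geodesic so that $\nabla h=0$. The skew part of $hR$ is analytic with zero Taylor series, so it vanishes. The converse follows by differentiation.
\end{proof}

\section{Generic classes}

Theorem~\ref{self} would be of little use if metrizable classes were seldom generic. We show that they usually are, by a perturbation argument in the style of \cite{KT}. It costs nothing to include a closed 2-form $\beta$ on $M$. If $F$ is a Finsler function with Hilbert 1-form $\theta$, then $d\theta+\tau^*\beta$ is of Hilbert type for a projective class. Near any point of $M$ this is the geodesic class of the Finsler function $F+\alpha$, where $d\alpha=\beta$ and $\alpha$ vanishes at that point.

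\begin{prop}\label{generic}
Let $n\geq4$ and fix $\beta$. For a residual set of Finsler functions $F$, in the Whitney $C^\infty$ topology, the class defined by $d\theta+\tau^*\beta$ is generic. In particular, the geodesic class is generic for a residual set of Finsler functions.
\end{prop}

\begin{proof}
For a symplectic space $(N,\Omega)$ of dimension $2m\geq6$, the space $\bigwedge^3N^*$ is the direct sum of $N^*\wedge\Omega$ and the space of primitive 3-forms. The latter is an irreducible representation of the symplectic group \cite[Theorem 17.5]{FH}; let $d$ be its dimension. Some primitive form is non-zero on some Lagrangian subspace. By irreducibility, no non-zero primitive form vanishes on all of them.

Let $\Lambda$ be the Lagrangian Grassmannian, and put $r=d+2n-1$. Let $\mathcal{B}\subset\Lambda^r$ be the set of $r$-tuples annihilated by a common non-zero primitive form. Each such form vanishes on a proper algebraic subset of $\Lambda$. So $\mathcal{B}$ is semi-algebraic, of codimension at least $r-(d-1)=2n$.

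For compact $K\subset STM$ and $\delta>0$, let $\mathcal{G}(K,\delta)$ be the set of $F$ with the following property: for no $s\in K$ does a non-zero primitive form vanish on all the $L_s(t)$ with $|t|<\delta$. This set is open, because near each $s$ finitely many times suffice. The class is generic if $F$ lies in all these sets, and countably many of them are enough. So it remains to prove that each is dense. By successive perturbations we may suppose that $K$ lies over a small ball, and use perturbations supported over a slightly larger one. Replacing $F$ by $F+\alpha$ there, we may suppose that $\beta=0$.

Pass to the dual norm $H$ by the Legendre transformation. The geodesic flow becomes a flow on the cosphere bundle which preserves its contact distribution $\mathcal{C}$. We identify $N_s$ with $\mathcal{C}_s$, whose conformal symplectic structure does not depend on $H$. Let $K'$ be a compact neighbourhood of the image of $K$. Choose times $0=t_0<t_1<\cdots<t_r$, so small that the corresponding orbit segments issuing from $K'$ are embedded, stay over the ball, and have auxiliary length less than $\delta$.

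Fix $s\in K'$, and replace $H$ by $H+aG$, where $G$ is homogeneous of degree one and vanishes together with $dG$ along the segment through $s$. The segment is unchanged. Let $B(t)$ be the Hessian of $G$ on $\mathcal{C}$ at time $t$, carried back to $\mathcal{C}_s$. To first order in $a$, the linearized flow at time $t_j$ changes by the infinitesimal symplectic map with quadratic Hamiltonian $\frac12\int_0^{t_j}B(t)\,dt$. The curve $B(t)$ can be prescribed freely inside each interval $(t_{j-1},t_j)$, so these $r$ integrals are arbitrary and independent.

By compactness there is therefore a finite-dimensional family $H_a=H+\sum a_iG_i$ for which the map
\[
a\mapsto\big(L_s(t_1),\ldots,L_s(t_r)\big)\in\Lambda^r
\]
is a submersion for all $s$ near $K'$ and all small $a$. The pairs $(s,a)$ which are mapped into $\mathcal{B}$ lie in finitely many submanifolds of codimension at least $2n$. Since $s$ ranges over a manifold of dimension $2n-1$, the corresponding values of $a$ have measure zero. Any other small $a$ gives an element of $\mathcal{G}(K,\delta)$.
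\end{proof}

It follows that the global obstructions in Sections 2 and 3 cannot be avoided by choosing a different 2-form.

\begin{cor}
Every manifold $M$ of dimension $n\geq4$ carries a class which has an exact form of Hilbert type but no global Finsler function. If $H^2(M)\neq0$, it also carries a class which has a form of Hilbert type but no global pseudo-Finsler function.
\end{cor}

\begin{proof}
For the first assertion take $\beta=d\alpha$, where $\int_c(F+\alpha)<0$ for some immersed closed curve $c$ in a coordinate ball. For the second take $\beta$ not exact; then $\tau^*\beta$ is not exact, since the fibres are simply connected. In each case perturb $F$ so that the class is generic. By Theorem~\ref{self}, any Hilbert 2-form is then a constant multiple of $d\theta+\tau^*\beta$. In the first case its positive multiples violate (\ref{ineq}), and in the second no non-zero multiple is exact.
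\end{proof}

\section{Examples}

When $n=3$ every class is generic, since $\bigwedge^3N_s^*$ has dimension $4=2m$. The following theorem therefore shows that neither hypothesis of Theorem~\ref{self} can be dropped.

\begin{thm}\label{example}
For every $n\geq3$ there is a projective class over a ball about the origin of $\R^n$ with the following properties. It has a regular 2-form satisfying H1--H3, with $q$ positive quasi-definite. It is not the geodesic class of a pseudo-Finsler function over any neighbourhood of the origin.
\end{thm}

The idea is to start with a non-closed form for the straight lines, and then to bend the lines so that this form becomes unique up to a factor.

Let $v:S^m\to\R^n-\{0\}$ induce a diffeomorphism onto the sphere of directions. Let $\xi_i$ be 1-forms on $S^m$ such that $v^i\xi_i=0$ and $h=dv^i\otimes\xi_i$ is a Riemannian metric. On $\R^n\times S^m$ put
\[
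\omega_0=\xi_i\wedge dx^i,\qquad\Gamma_0=v^i\frac{\partial}{\partial x^i}.
\]
The kernel of $\omega_0$ is spanned by $\Gamma_0$, and $\lie{\Gamma_0}\omega_0=\xi_i\wedge dv^i=0$.

Fix $u_0\in S^m$, and put $E=T_{u_0}S^m$. We consider maps $z:S^m\to\R^n$ such that
\begin{equation}\label{z}
z(u_0)=0,\qquad dz^i\wedge\xi_i=0.
\end{equation}
Each defines an $h$-symmetric endomorphism $Q$ of $E$, by $dz^i\otimes\xi_i=h(Q\,\cdot,\cdot)$ at $u_0$. Equivalently, $dz=dv\circ Q$ modulo $v(u_0)$.

\begin{lem}\label{bend}
Suppose that
\begin{enumerate}
\item no nowhere-zero multiple of $\omega_0$ is closed near $(0,u_0)$;
\item there are solutions $z_1,\ldots,z_r$ of (\ref{z}) such that only scalars commute with all of $Q_1,\ldots,Q_r$.
\end{enumerate}
Then there is a class with the properties stated in Theorem~\ref{example}.
\end{lem}

\begin{proof}
Let $t$ be a linear function on $\R^n$ with $t(v(u_0))=1$, and set
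\[
\Phi(x,u)=\Big(x+\sum_{k=1}^rt(x)^{k+2}z_k(u),\,u\Big).
\]
This agrees with the identity to second order along $x=0$, so it embeds $U\times S^m$ when $U$ is a small ball. Put $\omega=\Phi^*\omega_0$. Its kernel is spanned by $\Phi^*\Gamma_0=w^i(x,u)\,\partial/\partial x^i$, where $w(0,u)=v(u)$. After shrinking $U$, the map $(x,u)\mapsto(x,[w])$ identifies $U\times S^m$ with the sphere bundle of $U$, and the kernel with a path geometry.

The form $\omega$ is regular for this class, and satisfies H2 because $\omega_0$ is invariant under $\Gamma_0$. It satisfies H3 by (\ref{z}). Over the origin $q$ is given by $h$, so by regularity it is positive quasi-definite throughout.

The orbit through $s=(0,u_0)$ is $t\mapsto(tv(u_0),u_0)$. Identify $N_s$ with $E\oplus E$, by letting $(e_1,e_2)$ stand for the tangent vector $(dv(e_1),e_2)$. Apply $\Phi$ to the vertical subspace at time $t$, and flow back along $\Gamma_0$. This gives
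\[
L_s(t)=\{(Q(t)e,e):e\in E\},\qquad Q(t)=-tI+\sum_kt^{k+2}Q_k.
\]
In an $h$-orthonormal basis, a 2-form on $E\oplus E$ has matrix $\left(\begin{smallmatrix}C&K\\-K^T&B\end{smallmatrix}\right)$ with $B$ and $C$ skew. It vanishes on $L_s(t)$ if and only if
\[
Q(t)CQ(t)+Q(t)K-K^TQ(t)+B=0.
\]
Suppose that this holds on an interval. The coefficients of $1$, $t$ and $t^2$ give in turn $B=0$, $K=K^T$ and $C=0$. The remaining coefficients show that $K$ commutes with each $Q_k$, and so is a scalar. Thus finitely many arbitrarily small times determine the form up to a factor. The same times do so at all points near $s$.

A Hilbert 2-form for the class over a neighbourhood of the origin would therefore be a nowhere-zero multiple of $\omega$ near $s$. Since it is closed and $\Phi(s)=s$, this contradicts the first assumption.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{example}]
We give data satisfying the assumptions of Lemma~\ref{bend}.

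\emph{The case $n=3$.} Use coordinates $(x^0,x^1,x^2)$ on $\R^3$. Choose $v$ so that $v=(1,u^1,u^2)$ in coordinates centred at $u_0$. Choose a metric $h$ on $S^2$ which near $u_0$ is
\[
h=(du^1)^2+a\,(du^2)^2,\qquad a=e^{u^1u^2}.
\]
The equations $v^i\xi_i=0$ and $dv^i\otimes\xi_i=h$ determine the $\xi_i$ on all of $S^2$. With $Y^j=x^j-u^jx^0$, we find near $u_0$ that
\[
\omega_0=du^1\wedge dY^1+a\,du^2\wedge dY^2,\qquad d\omega_0=u^2\,du^1\wedge\omega_0.
\]
If $e^{-f}\omega_0$ were closed we should have $df=u^2\,du^1$, which is impossible.

For $z=(0,z^1,z^2)$ supported near $u_0$, the differential equation in (\ref{z}) is $\partial_2z^1=a\,\partial_1z^2$. For any function $\psi$ it is solved by
\[
z^1=\psi_{12}-u^2\psi_2+\psi,\qquad z^2=a^{-1}\psi_{22},
\]
where subscripts denote partial derivatives. Take $\psi$ with small support, and equal to a cubic form near $u_0$. Then $z(u_0)=0$ and
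\[
Q=\begin{pmatrix}\psi_{112}&\psi_{122}\\ \psi_{122}&\psi_{222}\end{pmatrix},
\]
which is an arbitrary symmetric matrix. So the second assumption holds too.

\emph{The case $n\geq4$.} Write vectors of $\R^n=\R^2\times\R^{n-2}$ as $x=(x',x'')$, and points of the unit sphere as $u=(u',u'')$. For small $\epsilon>0$ put
\[
a=1+\epsilon|u'|^2,\qquad\xi=(a\,du',du''),\qquad v=(u'/a,u'').
\]
Then $v^i\xi_i=u\cdot du=0$, and
\[
h=|du|^2-\frac{2\epsilon}{a}(u'\cdot du')^2
\]
is a Riemannian metric. Choose $u_0$ with $u_0'\neq0$ and $u_0''\neq0$. There is an $h$-orthogonal splitting $E=E'\oplus E^0\oplus E''$. Here $E'$ consists of the vectors $(e',0)$ with $e'\perp u_0'$, the space $E''$ is defined similarly, and $E^0$ is a line. All three summands are non-zero.

For symmetric matrices $B'$ and $B''$, the maps
\[
z=(B'(u'-u_0'),0),\qquad z=(0,B''(u''-u_0''))
\]
satisfy (\ref{z}). They yield all the $h$-symmetric endomorphisms which vanish on $E''$, and all those which vanish on $E'$. An endomorphism commuting with these is scalar on $E'\oplus E^0$ and on $E^0\oplus E''$, and hence on $E$. Taking bases of the two families gives the second assumption.

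Finally, $d\omega_0=da\wedge du'\wedge dx'$. Suppose that $d\omega_0=\eta\wedge\omega_0$ at $(0,u_0)$. Take $e^0\in E^0$ with $da(e^0)=1$, and Euclidean unit vectors $e'\in E'$ and $e''\in E''$. Let $X'$ and $X''$ be the same two vectors regarded as tangent to $\R^n$. Evaluation on $(e^0,e',X')$ gives $1=a\,\eta(e^0)$, while evaluation on $(e^0,e'',X'')$ gives $0=\eta(e^0)$. This contradiction establishes the first assumption.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} J.\,C.\ \'Alvarez Paiva, Symplectic geometry and Hilbert's fourth problem, J.\ Differential Geom.\ 69 (2005) 353--378.

\bibitem{BM} I.\ Bucataru and Z.\ Muzsnay, Projective metrizability and formal integrability, SIGMA 7 (2011) 114.

\bibitem{CIPP} G.\ Contreras, R.\ Iturriaga, G.\,P.\ Paternain and M.\ Paternain, Lagrangian graphs, minimizing measures and Ma\~n\'e's critical values, Geom.\ Funct.\ Anal.\ 8 (1998) 788--809.

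\bibitem{mult} M.\ Crampin, T.\ Mestdag and D.\,J.\ Saunders, The multiplier approach to the projective Finsler metrizability problem, Differential Geom.\ Appl.\ 30 (2012) 604--621; arXiv:1203.3142.

\bibitem{CMS} M.\ Crampin, T.\ Mestdag and D.\,J.\ Saunders, Hilbert forms for a Finsler metrizable projective class of sprays, Differential Geom.\ Appl.\ 31 (2013) 63--79. Results are numbered as in the arXiv version.

\bibitem{Doug} J.\ Douglas, Solution of the inverse problem of the calculus of variations, Trans.\ Amer.\ Math.\ Soc.\ 50 (1941) 71--128.

\bibitem{FM} A.\ Fathi and E.\ Maderna, Weak KAM theorem on non compact manifolds, NoDEA 14 (2007) 1--27.

\bibitem{FH} W.\ Fulton and J.\ Harris, Representation Theory: A First Course, Springer, 1991.

\bibitem{Hen} M.\ Henneaux, Equations of motion, commutation relations and ambiguities in the Lagrangian formalism, Ann.\ Physics 140 (1982) 45--64.

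\bibitem{KT} W.\ Klingenberg and F.\ Takens, Generic properties of geodesic flows, Math.\ Ann.\ 197 (1972) 323--334.

\bibitem{KM} B.\,S.\ Kruglikov and V.\,S.\ Matveev, Almost every path structure is not variational, arXiv:2203.15029.

\bibitem{Lee} H.-C.\ Lee, A kind of even-dimensional differential geometry and its application to exterior calculus, Amer.\ J.\ Math.\ 65 (1943) 433--438.

\bibitem{Lovas} R.\,L.\ Lovas, A note on Finsler--Minkowski norms, Houston J.\ Math.\ 33 (2007) 701--707.

\bibitem{Sul} D.\ Sullivan, Cycles for the dynamical study of foliated manifolds and complex manifolds, Invent.\ Math.\ 36 (1976) 225--255.

\end{thebibliography}

\end{document}
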